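\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The Boltzmann equation in an infinite layer: a short proof]{The Boltzmann equation in an infinite layer: a short proof of the asymptotics toward the heat equation}
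\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Duan and Liu showed that small perturbations of a global Maxwellian for the hard sphere Boltzmann equation in $\R^2\times(-1,1)$, with diffusely reflecting walls, exist globally, decay like solutions of the two-dimensional heat equation, and approach such a solution at a faster rate. We give a short proof of both of their theorems. The key step follows a fixed compact set of velocities across the layer once. The distribution is Maxwellian at the first wall and, up to the dissipation, also at the second, whereas the flight between them creates a phase that depends on the velocity. The variance of this phase factor yields a coercivity estimate uniform in all frequencies, and one corrector then produces the heat equation. The proof uses no regularization of the collision operator, spectral analysis, elliptic test functions or stochastic cycles.
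\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Setting}
We consider a gas of hard spheres in the layer $\Omega:=\R^2\times(-1,1)$. Its distribution function $F(t,x,v)\ge0$ solves
\[
\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad Q(F,G):=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,[F(u')G(v')-F(u)G(v)]\dd\omega\dd u,
\]
where $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u-[(u-v)\cdot\omega]\omega$. The walls $x_3=\pm1$ re-emit particles according to the Maxwellian $\mu(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$. Put $F=\mu+\sqrt\mu f$ and
\[
\Gamma(f,g):=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g),\qquad \LL f:=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu).
\]
The problem for the perturbation is
\begin{equation}\label{nonlinear}
\p_tf+v\cdot\nabla_xf+\LL f=\Gamma(f,f),\qquad f|_{\gamma_-}=P_\gamma f,\qquad f|_{t=0}=f_0 .
\end{equation}
Here $\gamma_-:=\{x_3=\pm1,\ \pm v_3<0\}$ is the incoming boundary, and
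\[
P_\gamma f|_{x_3=\pm1}:=z_\pm(f)\sqrt{\mu(v)},\qquad z_\pm(f):=\sqrt{2\pi}\int_{\pm u_3>0}f|_{x_3=\pm1}(u)\sqrt{\mu(u)}\,|u_3|\dd u .
\]
The normalization is such that $z_\pm(\sqrt\mu)=1$.

The sharp large-time behavior of \eqref{nonlinear} was found by Chen--Duan--Liu \cite{CDL}. Our purpose is to prove their results by elementary means. The earlier work most relevant to this falls into four groups.

\begin{itemize}
\item For the compressible Navier--Stokes equations in a layer, Kagei \cite{Kagei} showed that the leading part of the solution obeys a heat equation in the horizontal variables. For \eqref{nonlinear}, Chen--Duan--Zhang \cite{CDZ} constructed global solutions with almost the heat rate by an energy method. The exact rate and the profile were obtained in \cite{CDL}, through the spectrum of a family of regularized operators.

\item With diffuse reflection, the macroscopic part of the solution is usually controlled through auxiliary elliptic problems, as in Esposito--Guo--Kim--Marra \cite{EGKM} and Bernou--Carrapatoso--Mischler--Tristani \cite{BCMT}. This is the route of \cite{CDZ,CDL} and of the later half-space result \cite{CCD}. For linear models that conserve only mass, Han-Kwan--L\'eautaud \cite{HL} and Dietert--H\'erau--Hutridurga--Mouhot \cite{DHHM} instead carry the dissipation along trajectories, and \cite{DHHM} also exploits the dissipation at a diffuse wall. Section~\ref{sec:macro} adopts this point of view.

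\item The passage from $L^2$ decay to weighted $L^\infty$ decay in a domain is due to Guo \cite{Guo}, who treats diffuse reflection by stochastic cycles. Chang--Zhong \cite{CZ}, in a study of Couette flow, replaced the cycles by a strict contraction for the mass flux sent from one wall to the other. Lemma~\ref{lem:wall} is a version of their contraction.

\item Diffusion models for gas flow in a channel are classically derived by a formal expansion; see for instance \cite{ADMTY}. We use the first term of that expansion as a corrector, in the manner of \cite{BLP}. The same term occurs in the eigenfunction expansion of \cite{CDL}.
\end{itemize}

\subsection{Main result}
Write $x_\parallel=(x_1,x_2)$ and $v_\parallel=(v_1,v_2)$. We fix $0<\theta<\frac14$ and $\ell>1$, and keep the notation of \cite{CDL}:
\begin{gather*}
w(v):=e^{\theta|v|^2},\qquad \|f\|_{H^{\theta,j}}:=\|wf\|_{L^\infty_{x_3,v}H^j_{x_\parallel}},\qquad \|f\|_{X^{\theta,q}}:=\|wf\|_{L^\infty_{x_3,v}L^q_{x_\parallel}},\\
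\sigma_{q,m}:=\frac1q-\frac12+\frac m2,\qquad \PP_0f:=\Big(\frac12\int_{-1}^1\int_{\R^3}f\sqrt\mu\dd v\dd x_3\Big)\sqrt\mu .
\end{gather*}
Solutions are understood in the mild sense recalled in Section~\ref{sec:mild}. The two theorems below are Theorems 1.1 and 1.2 of \cite{CDL}.

\begin{theorem}\label{thm:decay}
Let $1\le q\le2$. There are $\delta,c_0>0$ with the following property. Suppose that $\mu+\sqrt\mu f_0\ge0$, that
\[
\|f_0\|_{H^{\theta,\ell}}+\|f_0\|_{X^{\theta,q}}<\delta ,
\]
and that $q<2$ or $\PP_0f_0=0$. Then \eqref{nonlinear} has a unique global solution $f$. It satisfies $\mu+\sqrt\mu f\ge0$ and, for all $t\ge0$,
\begin{equation}\label{main_decay}
\|f(t)\|_{H^{\theta,\ell}}\lesssim e^{-c_0t}\|f_0\|_{H^{\theta,\ell}}+(1+t)^{-\sigma}\|f_0\|_{X^{\theta,q}},\qquad
\sigma:=\begin{cases}\sigma_{q,0}&\text{if }\PP_0f_0\ne0,\\ \sigma_{q,1}&\text{if }\PP_0f_0=0.\end{cases}
\end{equation}
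\end{theorem}

\begin{remark}
No range of $\ell$ is stated in \cite{CDL}. The bilinear estimate there uses that $H^\ell(\R^2)$ is an algebra, which is the condition $\ell>1$.
\end{remark}

\begin{remark}
We prove uniqueness among all solutions for which $\|f(t)\|_{H^{\theta,\ell}}$ is locally bounded in time, whether small or not.
\end{remark}

The diffusion coefficient is
\begin{equation}\label{lambda}
\lambda^*:=\frac12\int_{-1}^1\int_{\R^3}v_1\sqrt\mu\,G\dd v\dd x_3,\qquad\text{where}\quad
\begin{cases}v_3\p_{x_3}G+\LL G=v_1\sqrt\mu,\\ G|_{\gamma_-}=P_\gamma G,\quad \PP_0G=0.\end{cases}
\end{equation}
Lemma~\ref{lem:corrector} shows that $G=G(x_3,v)$ exists, that it is unique, and that $\lambda^*>0$.

\begin{theorem}\label{thm:heat}
Let $1\le q<2$, and let $f_0$ and $f$ be as in Theorem~\ref{thm:decay}. Define $\rho_0(x_\parallel)$ by $\PP_0f_0=\rho_0\sqrt\mu$, and let $\rho(t):=e^{\lambda^*t\Delta_{x_\parallel}}\rho_0$. Then, for all $t\geq0$,
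\[
\|f(t)-\rho(t)\sqrt\mu\|_{L^2_{x,v}}\lesssim(1+t)^{-2\sigma_{q,0}}\log(2+t)\big[\|f_0\|_{H^{\theta,\ell}}+\|f_0\|_{X^{\theta,q}}\big].
\]
\end{theorem}

\begin{remark}
By uniqueness $G$ is odd in $v_1$, so it vanishes on $\gamma_-$. Up to a factor $-i$, it is therefore the stationary solution from which $\lambda^*$ is built in \cite{CDL}.
\end{remark}

\subsection{Difficulty and key ideas}
After the Fourier transform in $x_\parallel$, the linearized operator acts on functions of $(x_3,v)$, and on these the integral part of $\LL$ is not compact. In \cite{CDL} compactness is restored by truncating a Fourier series in $x_3$. One must then construct an eigenvalue, bound the resolvent and shift a contour, all uniformly in the truncation. We avoid these steps by estimating the original semi-group directly.

\medskip
\noindent$\bullet$ \textit{One flight across the layer}

Let $\tau$ and $k$ be the frequencies dual to $t$ and $x_\parallel$. Up to errors bounded by the dissipation, particles leave the lower wall with distribution $z_-\sqrt\mu$, fly freely, and reach the upper wall with distribution $z_+\sqrt\mu$. Hence
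\[
z_+\approx z_-\,e^{-2i(\tau+k\cdot v_\parallel)/v_3}.
\]
The left side does not depend on $v$, so either $(\tau,k)$ or $z_-$ is small. This controls all five macroscopic fields at once, at every frequency (Proposition~\ref{prop:macro}).

\medskip
\noindent$\bullet$ \textit{A corrector in place of the eigenfunction}

At frequency $k$, an energy estimate shows that data of zero mass shrink to relative size $|k|+e^{-ct}$. It is then enough to have an approximate eigenfunction whose error is $O(|k|^2)$ and has zero mass. The second condition determines $\lambda^*$ (Proposition~\ref{prop:heat}).

\medskip
\noindent$\bullet$ \textit{Pointwise bounds and nonlinear estimate}

Each crossing of the layer damps the wall flux by a fixed factor, so the reflections form a geometric series. Only the variable $x_3$ has to be raised from $L^2$ to $L^\infty$. The change of variable that does this costs $s^{-1/2}$ after a flight of duration $s$, which is integrable. Theorem~\ref{thm:decay} then follows from one contraction argument.

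\subsection{Outline}
Section~\ref{sec:prelim} recalls the classical properties of the collision operator, which are the only kinetic results we quote, and constructs the semi-group. Section~\ref{sec:macro} contains the key estimate. Section~\ref{sec:linear} compares the semi-group with the heat flow, and Section~\ref{sec:nonlinear} proves the two theorems.

\subsection{Other notations}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of the complex space $\HH:=L^2((-1,1)\times\R^3)$. The operator norm on $\HH$ is also written $\|\cdot\|$. Thus $\|\sqrt\mu\|^2=2$, and $\PP_0$ is the orthogonal projection of $\HH$ onto $\mathbb C\sqrt\mu$. The orthogonal projection of $L^2_v$ onto $\ker\LL$ is $\PP$. A hat denotes the Fourier transform in $x_\parallel$, and $\langle v\rangle:=(1+|v|^2)^{1/2}$. Unless stated otherwise, the constants in $\lesssim$ depend only on $\theta$, $\ell$ and $q$.

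\section{Preliminary}\label{sec:prelim}

\subsection{Properties of the collision operators}
The following facts are classical; see \cite{CIP,Glassey}, and \cite{Guo} for the weighted integral in (ii).

\begin{lemma}\label{lem:classical}
{\rm(i)} We have $\LL=\nu(v)-K$, where $\nu_0\langle v\rangle\le\nu(v)\lesssim\langle v\rangle$ for some $\nu_0>0$, and $K$ is real, bounded and self-adjoint on $L^2_v$. The operator $\LL$ commutes with orthogonal changes of $v$, its kernel is spanned by $\sqrt\mu$, $v\sqrt\mu$ and $|v|^2\sqrt\mu$, and
\[
\int_{\R^3}\LL h\,\bar h\dd v\gtrsim\int_{\R^3}\nu\,|(\II-\PP)h|^2\dd v .
\]

{\rm(ii)} The kernel of $K$ satisfies, for some $\varrho>0$ and each $0<\theta<\frac14$,
\[
|\mathbf k(v,u)|\lesssim\frac{e^{-\varrho|v-u|^2}}{|v-u|},\qquad \int_{\R^3}|\mathbf k(v,u)|\frac{w(v)}{w(u)}\dd u\lesssim\frac1{\langle v\rangle}.
\]

{\rm(iii)} Collisions conserve mass: $\int_{\R^3}\Gamma(f,g)\sqrt\mu\dd v=0$.
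\end{lemma}

For large $|v|$ use the second bound in (ii), and for the remaining $v$ use the first bound and Cauchy--Schwarz. This gives, for every $\e>0$ and $h=h(v)\ge0$,
\begin{equation}\label{K_eps}
w(v)\int_{\R^3}|\mathbf k(v,u)|h(u)\dd u\le\e\|wh\|_{L^\infty_v}+C_\e\|h\|_{L^2_v}.
\end{equation}

The operator $\Gamma$ is dominated by
\[
\bar\Gamma(f,g):=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\sqrt{\mu(u)}\,\big[|f(u')g(v')|+|f(u)g(v)|\big]\dd\omega\dd u .
\]
Since $|v|^2\le|u'|^2+|v'|^2$, both weights $\varpi=w$ and $\varpi=\nu w^{1/2}$ satisfy $1\lesssim \varpi(v)\lesssim \varpi(u')\varpi(v')$. For these weights, therefore,
\begin{equation}\label{Gamma_bar}
\nu^{-1}\varpi\,\bar\Gamma(f,g)\lesssim\sup_v|\varpi f|\,\sup_v|\varpi g| .
\end{equation}
Take $\varpi=w$, and use Minkowski's inequality with the product rules $H^\ell\cdot H^j\subset H^j$ and $L^2\cdot L^2\subset L^1$ on $\R^2$. For $j\in\{0,\ell\}$ we obtain
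\begin{equation}\label{Gamma}
\|\nu^{-1}\Gamma(f,g)\|_{H^{\theta,j}}\lesssim\|f\|_{H^{\theta,\ell}}\|g\|_{H^{\theta,j}},\qquad
\|\nu^{-1}\Gamma(f,g)\|_{X^{\theta,1}}\lesssim\|f\|_{H^{\theta,0}}\|g\|_{H^{\theta,0}} .
\end{equation}

\subsection{Mild formulation}\label{sec:mild}
The backward exit time is $\tb:=(x_3+\operatorname{sgn}v_3)/v_3$, with $\tb:=\infty$ if $v_3=0$. A particle that reaches a wall has crossed the whole layer, so
\begin{equation}\label{crossing}
\nu\tb=\frac{2\nu}{|v_3|}\ge2\nu_0\qquad\text{when }x_3=\pm1,\ \pm v_3>0 .
\end{equation}
The contributions of the initial datum, of the walls and of a source are
\begin{gather*}
Uf_0:=\mathbf 1_{t\le\tb}\,e^{-\nu t}f_0(x-tv,v),\qquad
Wf:=\mathbf 1_{t>\tb}\,e^{-\nu\tb}(P_\gamma f)(t-\tb,x-\tb v,v),\\
Jg:=\int_0^{\min\{t,\tb\}}e^{-\nu s}g(t-s,x-sv,v)\dd s .
\end{gather*}
Consider the equation $\p_tf+v\cdot\nabla_xf+\LL f=g$ with the boundary and initial conditions of \eqref{nonlinear}. A \emph{solution} is a Borel function of $(t,x_3,v)\in[0,\infty)\times[-1,1]\times\R^3$, with values in $H^\ell(\R^2)$, such that $\|f(t)\|_{H^{\theta,\ell}}$ is locally bounded and
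\begin{equation}\label{mild}
f=Wf+Uf_0+J(Kf+g).
\end{equation}
For \eqref{nonlinear} we take $g=\Gamma(f,f)$. Thus $f$ is Lipschitz along each characteristic segment, solves the equation there, and takes the prescribed initial and incoming values. After setting $f_0=0$ on a null set of $(x_3,v)$, we read \eqref{mild}, the condition $\mu+\sqrt\mu f_0\ge0$ and all suprema pointwise.

\subsection{The semi-group after Fourier transform in the horizontal direction}
For $k\in\R^2$ let
\[
\hat B(k):=-ik\cdot v_\parallel-v_3\p_{x_3}-\LL,\qquad
D(\hat B):=\{f:\ \nu f\in\HH,\ v_3\p_{x_3}f\in\HH,\ f|_{\gamma_-}=P_\gamma f\}.
\]
The domain does not depend on $k$. Its first two conditions imply that the traces $f(\pm1,\cdot)$ lie in $L^2(|v_3|\dd v)$, because
\[
|v_3||f(\pm1,v)|^2\le\int_{-1}^1\big(|v_3||f|^2+2|f||v_3\p_{x_3}f|\big)\dd x_3 .
\]
For $f\in D(\hat B)$, integration in $x_3$ and the boundary condition give the dissipation
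\begin{equation}\label{dissipation}
\DD(f):=-\operatorname{Re}\langle\hat B(k)f,f\rangle=\langle\LL f,f\rangle+\frac12\sum_\pm\int_{\pm v_3>0}\big|f(\pm1,v)-z_\pm(f)\sqrt\mu\big|^2|v_3|\dd v .
\end{equation}
It does not depend on $k$, and $\DD(f)\gtrsim\|\nu^{1/2}(\II-\PP)f\|^2$.

\begin{lemma}\label{lem:semigroup}
Let $\lambda>0$, $\beta:=\lambda+\nu+ik\cdot v_\parallel$ and $g\in\HH$. The equation
\begin{equation}\label{stationary}
f(x_3,v)=e^{-\beta\tb}(P_\gamma f)(x_3-\tb v_3,v)+\int_0^{\tb}e^{-\beta s}g(x_3-sv_3,v)\dd s,
\end{equation}
imposed almost everywhere in the interior and on the walls, has a unique solution. This solution lies in $D(\hat B)$ and satisfies $(\beta+v_3\p_{x_3})f=g$. Moreover, $\hat B(k)$ generates a contraction semi-group $S_k(t)$ on $\HH$, and
\begin{equation}\label{energy}
\|S_k(t)g\|^2+2\int_0^t\DD(S_k(s)g)\dd s=\|g\|^2\qquad\text{for }g\in D(\hat B).
\end{equation}
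\end{lemma}

\begin{proof}
First regard the two numbers $z_\pm$ in $P_\gamma f$ as given. For each $v$, the integral in \eqref{stationary} has $L^2_{x_3}$ norm at most $\nu^{-1}\|g(\cdot,v)\|_{L^2_{x_3}}$. Hence $\nu f\in\HH$, and $v_3\p_{x_3}f=g-\beta f\in\HH$. The conditions $z_\pm(f)=z_\pm$ form a linear system $z_\pm=\alpha_\pm z_\mp+d_\pm$, where $d_\pm$ is determined by $g$ and $|\alpha_\pm|\le e^{-2\nu_0}<1$ by \eqref{crossing}. This system has exactly one solution, which proves the first claims.

The densely defined operator $\hat B(k)-K$ is dissipative, by the computation in \eqref{dissipation}, and we have just verified the range condition of the Lumer--Phillips theorem. So it generates a semi-group, and so does its bounded perturbation $\hat B(k)$; see \cite{Pazy}. The identity \eqref{energy} follows from \eqref{dissipation}.
\end{proof}

\section{Macroscopic estimate to the resolvent problem}\label{sec:macro}

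The next proposition is the heart of the proof.

\begin{proposition}\label{prop:macro}
For all $\tau\in\R$, $k\in\R^2$ and $f\in D(\hat B)$,
\[
\|(\II-\PP_0)f\|^2+\min\{1,\tau^2+|k|^2\}\|f\|^2\lesssim\DD(f)+\|(i\tau-\hat B(k))f\|^2 .
\]
\end{proposition}

\begin{proof}
Denote the right side by $E^2$. Put $z_\pm:=z_\pm(f)$, $\xi:=(\tau,k)\in\R^3$, and
\[
p(v):=\frac{(1,v_1,v_2)}{v_3},\qquad V:=\{v:\ p(v)\in[1,2]^3\}.
\]
The set $V$ is a compact subset of $\{v_3>0\}$, and $p$ maps it diffeomorphically onto the cube. So on $V$ the measures $\mathrm dp$ and $\mathrm dv$ are comparable, and $v_3$, $\mu$, $\nu$ are bounded above and below by positive constants.

\medskip
\textit{Free flight.} On $(-1,1)\times V$ the function $\varphi:=f/\sqrt\mu$ solves
\[
\p_{x_3}\varphi+i(\xi\cdot p)\varphi=\frac{(i\tau-\hat B(k))f-\LL f}{v_3\sqrt\mu},\qquad\varphi(-1,v)=z_- .
\]
Since $\LL f=(\nu-K)(\II-\PP)f$, the right side has norm $\lesssim E$ in $L^2((-1,1)\times V)$. Integrating in $x_3$, we find
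\begin{equation}\label{flight}
\big\|\varphi(x_3,\cdot)-z_-e^{-i(x_3+1)\xi\cdot p}\big\|_{L^2(V)}\lesssim E\qquad\text{for all }x_3\in[-1,1].
\end{equation}

\medskip
\textit{Arrival at the upper wall.} The boundary term in \eqref{dissipation} gives $\|\varphi(1,\cdot)-z_+\|_{L^2(V)}\lesssim E$. Compare this with \eqref{flight} at $x_3=1$. The mean square distance from a function to a constant is at least the variance of the function, so
\[
E^2\gtrsim\int_{[1,2]^3}\big|z_+-z_-e^{-2i\xi\cdot p}\big|^2\dd p
\ge|z_-|^2\Big(1-\Big|\int_{[1,2]^3}e^{-2i\xi\cdot p}\dd p\Big|^2\Big)
=|z_-|^2\Big(1-\prod_{j=1}^3\frac{\sin^2\xi_j}{\xi_j^2}\Big).
\]
The last bracket is $\gtrsim\min\{1,|\xi|^2\}$. Therefore
\begin{equation}\label{z_small}
\min\{1,|\xi|\}\,|z_-|\lesssim E .
\end{equation}
Since $|e^{-i(x_3+1)\xi\cdot p}-1|\lesssim\min\{1,|\xi|\}$ on $V$, the bounds \eqref{flight} and \eqref{z_small} give
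\[
\|f-z_-\sqrt\mu\|_{L^2((-1,1)\times V)}\lesssim E .
\]

\medskip
\textit{The other velocities.} A nonzero polynomial cannot vanish on all of $V$, so $\|\cdot\|_{L^2(V)}$ is a norm on the five-dimensional space $\ker\LL$. Hence every $h\in L^2_v$ satisfies
\[
\|h\|_{L^2_v}\lesssim\|\PP h\|_{L^2(V)}+\|(\II-\PP)h\|_{L^2_v}\lesssim\|h\|_{L^2(V)}+\|(\II-\PP)h\|_{L^2_v}.
\]
Applying this to $h=f(x_3,\cdot)-z_-\sqrt\mu$ and integrating in $x_3$, we get $\|f-z_-\sqrt\mu\|\lesssim E$. Finally,
\[
\|(\II-\PP_0)f\|\le\|f-z_-\sqrt\mu\|,\qquad\|f\|\le\|f-z_-\sqrt\mu\|+\sqrt2\,|z_-| ,
\]
and \eqref{z_small} completes the proof.
\end{proof}

\section{Linear estimate}\label{sec:linear}

In this section we turn Proposition~\ref{prop:macro} into decay of $S_k(t)$, and then identify the part of $S_k(t)$ that decays slowest.

\subsection{Decay of the semi-group}
We pass from frequency to time with a cutoff and Plancherel's theorem, a standard device of control theory \cite{BZ}.

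\begin{lemma}\label{lem:decay}
There is $c>0$ such that, for all $t\ge0$ and $k\in\R^2$,
\[
\|S_k(t)\|\le2e^{-c\min\{1,|k|^2\}t},\qquad\|S_0(t)(\II-\PP_0)\|\le2e^{-ct}.
\]
\end{lemma}

\begin{proof}
Let $g\in D(\hat B)$, $f(t):=S_k(t)g$ and $\kappa:=\min\{1,|k|^2\}$. Given $T>0$, choose $\chi\in C^1_c(0,T+2)$ with $0\le\chi\le1$, $|\chi'|\le2$, and $\chi=1$ on $[1,T+1]$. Then $(\p_t-\hat B(k))(\chi f)=\chi'f$. Since $\hat B(k)$ is closed, the Fourier transform of $\chi f$ in time takes values in $D(\hat B)$. Apply Proposition~\ref{prop:macro} to it and integrate in $\tau$. Parseval's identity applies to every term, including $\DD=-\operatorname{Re}\langle\hat B(k)\,\cdot,\cdot\rangle$. With \eqref{energy} it gives
\[
\int_1^{T+1}\big(\|(\II-\PP_0)f\|^2+\kappa\|f\|^2\big)\dd t\le C\int_0^\infty\big(\chi^2\DD(f)+|\chi'|^2\|f\|^2\big)\dd t\le C_*\|g\|^2,
\]
where $C_*\ge1$ does not depend on $k$ or $T$.

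Since $\|f(t)\|$ is nonincreasing, $\kappa T\|S_k(T+1)\|^2\le C_*$. For $k\ne0$, the choice $T=4C_*/\kappa$ gives $\|S_k(5C_*/\kappa)\|\le\frac12$, and iteration proves the first bound.

For $k=0$ we have $\PP_0\hat B(0)=0$, since neither the collisions nor the walls change the mass. So $\PP_0g=0$ implies $\PP_0f(t)=0$, and then $T\|f(T+1)\|^2\le C_*\|g\|^2$. Such $g$ are dense in $\ker\PP_0$, because $\sqrt\mu\in D(\hat B)$. The same iteration, on $\ker\PP_0$, proves the second bound.
\end{proof}

\subsection{Asymptotic behavior of the semi-group}
We first construct the corrector.

\begin{lemma}\label{lem:corrector}
For each unit vector $\eta\in\R^2$ there is a unique $G_\eta\in D(\hat B)$ with
\[
-\hat B(0)G_\eta=(\eta\cdot v_\parallel)\sqrt\mu,\qquad \PP_0G_\eta=0 .
\]
It satisfies $\|\nu G_\eta\|\lesssim1$ and $\langle(\eta\cdot v_\parallel)G_\eta,\sqrt\mu\rangle=2\lambda^*>0$, where $\lambda^*$ is given by \eqref{lambda} with $G=G_{(1,0)}$.
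\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decay}, $\hat B(0)$ is invertible on $\ker\PP_0$, and $G_\eta=\int_0^\infty S_0(t)[(\eta\cdot v_\parallel)\sqrt\mu]\dd t$. This function is real. It is linear in $\eta$, which gives the uniform bound. Rotations of $v_\parallel$ commute with $\hat B(0)$, so the number $\langle(\eta\cdot v_\parallel)G_\eta,\sqrt\mu\rangle=\DD(G_\eta)\geq0$ does not depend on $\eta$.

If $\DD(G)=0$, then $\LL G=0$, so that $\p_{x_3}G=v_1\sqrt\mu/v_3$. This gives $\int_{-1}^1|G|^2\dd x_3\ge\frac23v_1^2\mu/v_3^2$, which is not integrable in $v$. Since $G\in\HH$, we must have $\lambda^*>0$.
\end{proof}

\begin{proposition}\label{prop:heat}
Let $R_k(t):=S_k(t)-e^{-\lambda^*|k|^2t}\PP_0$. There is $0<c_0\le\frac12\min\{\nu_0,\lambda^*\}$ such that
\[
\|R_k(t)\|\lesssim\Phi_1(t,k),\qquad\text{where}\quad\Phi_m(t,k):=e^{-2c_0t}+\mathbf 1_{|k|\le1}|k|^me^{-2c_0|k|^2t}.
\]
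\end{proposition}

\begin{proof}
For $|k|>1$ this follows from Lemma~\ref{lem:decay}. Let $|k|\le1$, and write $k=|k|\eta$ with $|\eta|=1$.

\medskip
\textit{Data of zero mass.} We claim that
\begin{equation}\label{zero_mass}
\|S_k(t)(\II-\PP_0)\|\lesssim|k|+e^{-ct}.
\end{equation}
Let $g\in D(\hat B)$ with $\PP_0g=0$ and $\|g\|=1$, and put $f:=S_0(t)g$. We have $\|\nu^{1/2}f\|^2\lesssim\|f\|^2+\DD(f)$, so Lemma~\ref{lem:decay} and \eqref{energy} give
\[
\int_0^\infty\big(\|f\|+\|\nu^{1/2}f\|^2\big)\dd t\lesssim1 .
\]
The difference $h:=S_k(t)g-f$ solves $\p_th=\hat B(k)h-i(k\cdot v_\parallel)f$ with $h(0)=0$. Take the inner product with $h$, and split $h=\PP h+(\II-\PP)h$ in the last term:
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|h\|^2+\DD(h)\le C|k|\,\|f\|\,\|h\|+C|k|\,\|\nu^{1/2}f\|\,\DD(h)^{1/2}.
\]
After Young's inequality and integration in time, $M:=\sup_t\|h(t)\|\le2$ satisfies $M^2\lesssim|k|M+|k|^2$. Thus $M\lesssim|k|$, and \eqref{zero_mass} follows.

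\medskip
\textit{The datum $\sqrt\mu$.} Let $\phi:=\sqrt\mu-i|k|G_\eta\in D(\hat B)$. The terms of order $|k|$ cancel in
\[
r:=(\hat B(k)+\lambda^*|k|^2)\phi=|k|^2\big(\lambda^*\phi-(\eta\cdot v_\parallel)G_\eta\big).
\]
By Lemma~\ref{lem:corrector}, $\|r\|\lesssim|k|^2$ and $\langle r,\sqrt\mu\rangle=|k|^2(2\lambda^*-2\lambda^*)=0$. So \eqref{zero_mass} applies to $r$, and
\[
\big\|S_k(t)\phi-e^{-\lambda^*|k|^2t}\phi\big\|=\Big\|\int_0^te^{-\lambda^*|k|^2(t-s)}S_k(s)r\dd s\Big\|
\lesssim|k|^2\int_0^te^{-\lambda^*|k|^2(t-s)}(|k|+e^{-cs})\dd s\lesssim|k| .
\]
Since $\|\phi-\sqrt\mu\|\lesssim|k|$, this gives $\|R_k(t)\PP_0\|\lesssim|k|$.

\medskip
\textit{Conclusion.} The two steps show that $\|R_k(t)\|\lesssim|k|+e^{-ct}$. Insert this bound and Lemma~\ref{lem:decay} in the identity
\[
R_k(2t)=S_k(t)R_k(t)+e^{-\lambda^*|k|^2t}R_k(t)\PP_0 .
\]
We obtain $\|R_k(2t)\|\lesssim e^{-\min\{c,\lambda^*\}|k|^2t}(|k|+e^{-ct})$, which is the claim with $c_0:=\frac14\min\{c,\lambda^*,\nu_0\}$.
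\end{proof}

The heat multiplier itself satisfies $e^{-\lambda^*|k|^2t}\le\Phi_0(t,k)$. Both bounds are integrated in $k$ in the usual way.

\begin{lemma}\label{lem:integrate}
For $m\in\{0,1\}$, $j\in\{0,\ell\}$ and $1\le q\le2$,
\[
\Big(\int_{\R^2}\langle k\rangle^{2j}\Phi_m(t,k)^2\|\hat g(k)\|^2\dd k\Big)^{1/2}\lesssim e^{-2c_0t}\|\nu^{-1}g\|_{H^{\theta,j}}+(1+t)^{-\sigma_{q,m}}\|\nu^{-1}g\|_{X^{\theta,q}} .
\]
\end{lemma}

\begin{proof}
Since $\nu/w\in\HH$, the first term of $\Phi_m$ is handled by Plancherel's theorem. For the second, let $q'$ be conjugate to $q$ and use H\"older's inequality with $\frac1r+\frac1{q'}=\frac12$. Scaling gives $\||k|^me^{-2c_0|k|^2t}\|_{L^r(|k|\le1)}\lesssim(1+t)^{-\sigma_{q,m}}$. As $q'\ge2$, the Minkowski and Hausdorff--Young inequalities give
\[
\|\hat g\|_{L^{q'}_kL^2_{x_3,v}}\le\|\hat g\|_{L^2_{x_3,v}L^{q'}_k}\lesssim\|g\|_{L^2_{x_3,v}L^q_{x_\parallel}}\lesssim\|\nu^{-1}g\|_{X^{\theta,q}} .\qedhere
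\]
\end{proof}

\section{Nonlinear estimate}\label{sec:nonlinear}

We first solve the linear problem with a source in the weighted norm. We then prove Theorem~\ref{thm:decay} in Section~\ref{sec:global} and Theorem~\ref{thm:heat} in Section~\ref{sec:leading}.

\subsection{The linear problem under the norm $\|\cdot\|_{H^{\theta,\ell}}$}
Let $Y$ be $L^2$, $H^\ell$ or $L^\infty$ in the variable $x_\parallel$; each of these norms is invariant under translation. For $\Lambda\ge-\nu_0/2$ and $0<T\le\infty$, set
\[
[f]_\infty:=\sup_{t\le T,\,x_3,\,v}e^{-\Lambda t}w(v)\|f(t,\cdot,x_3,v)\|_Y,\qquad
[f]_2:=\sup_{t\le T,\,x_3}e^{-\Lambda t}\|f(t,\cdot,x_3,\cdot)\|_{L^2_vY},
\]
where $x_3$ ranges over $[-1,1]$. Since $\nu+\Lambda\ge\nu/2$, the definitions give
\begin{equation}\label{UJ}
[f]_2\lesssim[f]_\infty,\qquad[Uf_0]_\infty\le\sup_{x_3,v}w\|f_0\|_Y,\qquad[Jg]_\infty\le\big[(\nu+\Lambda)^{-1}g\big]_\infty .
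\end{equation}
The walls are treated by the flux contraction of \cite{CZ}, which for hard spheres follows at once from \eqref{crossing}.

\begin{lemma}\label{lem:wall}
For $n\ge1$ we have $[W^nf]_\infty\lesssim e^{-\nu_0n}[f]_2$. Hence $(I-W)^{-1}=\sum_{n\ge0}W^n$ is bounded for both $[\cdot]_\infty$ and $[\cdot]_2$. The constants do not depend on $\Lambda$ or $T$.
\end{lemma}

\begin{proof}
Let $Z(f):=\sup_{t\le T,\,\pm}e^{-\Lambda t}z_\pm(\|f(t)\|_Y)$. Cauchy--Schwarz gives $Z(f)\lesssim[f]_2$, and Minkowski's inequality gives
\[
e^{-\Lambda t}\|Wf\|_Y\le e^{-\nu\tb/2}\sqrt\mu\,Z(f).
\]
Since $w\sqrt\mu\le1$, we get $[Wf]_\infty\le Z(f)$. By \eqref{crossing} and $z_\pm(\sqrt\mu)=1$, we also get $Z(Wf)\le e^{-\nu_0}Z(f)$. Iterating proves the lemma.
\end{proof}

\begin{proposition}\label{prop:linear}
Assume that $\|f_0\|_{H^{\theta,\ell}}$ and $\sup_t\|\nu^{-1}g(t)\|_{H^{\theta,\ell}}$ are finite. Then \eqref{mild} has a unique solution. For every $t\ge0$ and almost every $k$,
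\begin{equation}\label{duhamel}
\hat f(t,k)=S_k(t)\hat f_0(k)+\int_0^tS_k(t-s)\hat g(s,k)\dd s .
\end{equation}
Moreover, for $j\in\{0,\ell\}$,
\begin{equation}\label{L2Linf}
\|f(t)\|_{H^{\theta,j}}\lesssim e^{-c_0t}\|f_0\|_{H^{\theta,j}}+\sup_{s\le t}e^{-c_0(t-s)}\Big(\|\nu^{-1}g(s)\|_{H^{\theta,j}}+\|f(s)\|_{L^2_{x_3,v}H^j_{x_\parallel}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Existence and uniqueness.} By Lemma~\ref{lem:wall}, \eqref{mild} is equivalent to
\begin{equation}\label{solved}
f=(I-W)^{-1}(Uf_0+Jg+JKf).
\end{equation}
Take $Y=H^\ell$ and $\Lambda>0$. By \eqref{UJ} and Lemma~\ref{lem:classical}(ii), $[JKf]_\infty\lesssim\Lambda^{-1}[f]_\infty$. So for large $\Lambda$ the right side of \eqref{solved} is a contraction, for every $T\le\infty$.

\medskip
\textit{Proof of \eqref{duhamel}.} For rational $\lambda>\Lambda$ let $\tilde f:=\int_0^\infty e^{-\lambda t}\hat f\dd t$, and define $\tilde g$ likewise. For almost every $k$, this transform turns \eqref{mild} into equation \eqref{stationary} for $\tilde f$, with source $\hat f_0+K\tilde f+\tilde g$. By Lemma~\ref{lem:semigroup}, $\tilde f\in D(\hat B)$ and $(\lambda-\hat B(k))\tilde f=\hat f_0+\tilde g$. The two sides of \eqref{duhamel} therefore have the same Laplace transform, and they agree for almost every $(t,k)$.

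The right side is continuous in $t$ for almost every $k$. Also $f$ is continuous in $t$ with values in $L^2_{x,v}$: translations are continuous in $L^2$, and locally in time $f$ and its derivative along characteristics are $O(\nu/w)$ in $L^2_{x_\parallel}$. Hence \eqref{duhamel} holds for every $t$.

\medskip
\textit{Proof of \eqref{L2Linf}.} Now take $Y=H^j$, $\Lambda=-c_0$ and $T<\infty$, so that $[f]_\infty<\infty$. Set
\[
A:=\|f_0\|_{H^{\theta,j}}+[\nu^{-1}g]_\infty,\qquad n(t,x_3):=e^{c_0t}\|f(t,\cdot,x_3,\cdot)\|_{L^2_vY},\qquad N:=\sup_{t\le T}\|n(t,\cdot)\|_{L^2(-1,1)},
\]
and extend $n$ by zero for $|x_3|>1$. By \eqref{K_eps},
\begin{equation}\label{JK}
e^{c_0t}w\|JKf\|_Y\le C\e[f]_\infty+C_\e\int_0^te^{-\nu_0s/2}\,n(t-s,x_3-sv_3)\dd s .
\end{equation}
We bound the last integral in two ways. First, $n\le[f]_2$. Second, the substitution $v_3\mapsto x_3-sv_3$, which is the dispersion estimate for free transport \cite{CP} in one dimension, gives
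\[
\big\|w^{-1}n(t-s,x_3-sv_3)\big\|_{L^2_v}\lesssim s^{-1/2}N,
\]
and $s^{-1/2}e^{-\nu_0s/2}$ is integrable on $(0,\infty)$. Thus \eqref{JK} bounds both $[JKf]_\infty$ and $[JKf]_2$. With \eqref{solved}, \eqref{UJ} and Lemma~\ref{lem:wall}, we get for every $\e>0$
\[
[f]_\infty\le CA+C\e[f]_\infty+C_\e[f]_2,\qquad[f]_2\le CA+C\e[f]_\infty+C_\e N .
\]
A fixed small $\e$ in the first inequality gives $[f]_\infty\le C'(A+[f]_2)$. Insert the second inequality with $CC'\e=\frac12$. Then $[f]_\infty\lesssim A+N$, which gives \eqref{L2Linf} at time $T$.
\end{proof}

Suppose in addition that $\PP_0g=0$, and define $\rho$ from $f_0$ as in Theorem~\ref{thm:heat}. Then \eqref{duhamel} reads
\[
\hat f(t)-\hat\rho(t)\sqrt\mu=R_k(t)\hat f_0+\int_0^tR_k(t-s)\hat g(s)\dd s .
\]
Apply Proposition~\ref{prop:heat} and Lemma~\ref{lem:integrate}, using the exponent $1$ for the source; note that $\sigma_{1,1}=1$. For $j\in\{0,\ell\}$ this gives
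\begin{equation}\label{L2_error}
\begin{split}
\|f(t)-\rho(t)\sqrt\mu\|_{L^2_{x_3,v}H^j_{x_\parallel}}\lesssim{}&e^{-c_0t}\|f_0\|_{H^{\theta,j}}+(1+t)^{-\sigma_{q,1}}\|f_0\|_{X^{\theta,q}}\\
&+\int_0^t\Big(e^{-2c_0(t-s)}\|\nu^{-1}g(s)\|_{H^{\theta,j}}+\frac{\|\nu^{-1}g(s)\|_{X^{\theta,1}}}{1+t-s}\Big)\dd s .
\end{split}
\end{equation}
Lemma~\ref{lem:integrate} with $m=0$ gives
\begin{equation}\label{L2_heat}
\|\rho(t)\|_{H^j}\lesssim e^{-c_0t}\|f_0\|_{H^{\theta,j}}+(1+t)^{-\sigma_{q,0}}\|f_0\|_{X^{\theta,q}} .
\end{equation}

\subsection{Global solution and decay rate}\label{sec:global}
Uniqueness and positivity both follow from the next lemma. It balances a velocity cutoff against the Gaussian tail, a familiar device for hard potentials (see for instance \cite{FM}).

\begin{lemma}\label{lem:zero}
Let $h,\psi\ge0$, with $wh$ and $w\psi$ bounded on $[0,T]\times\bar\Omega\times\R^3$ for some $T<\infty$. Suppose that $h$ is absolutely continuous along characteristics and that, for $0<t\le T$,
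\[
(\p_t+v\cdot\nabla_x)h\le\bar\Gamma(h,\psi)+\bar\Gamma(\psi,h),\qquad h|_{\gamma_-}\le P_\gamma h,\qquad h|_{t=0}=0 .
\]
Then $h=0$.
\end{lemma}

\begin{proof}
Use the norms $[\cdot]_\infty$ and $[\cdot]_2$ with $Y=L^\infty$, $\Lambda>0$, and $\theta/2$ in place of $\theta$. In this proof the constants may depend on $\sup wh$ and $\sup w\psi$.

Let $g:=\nu h+\bar\Gamma(h,\psi)+\bar\Gamma(\psi,h)$. By \eqref{Gamma_bar} with $\varpi=\nu w^{1/2}$, we have $[g]_\infty\lesssim[\nu h]_\infty$. Integration along characteristics gives $h\le Wh+Jg$. Since $W$ preserves order and $W^nh\to0$, it follows that $h\le(I-W)^{-1}Jg$. Separating $|v|\le R$ from $|v|>R$, we get
\[
[h]_\infty\le\frac C\Lambda[\nu h]_\infty\le\frac{C'}\Lambda\big(R\,[h]_\infty+e^{-\theta R^2/4}\big)\qquad\text{for all }R\ge1,\ \Lambda>0 .
\]
The choice $\Lambda=2C'R$ gives $[h]_\infty\le e^{-\theta R^2/4}$, and so $h\le e^{2C'RT-\theta R^2/4}$. Let $R\to\infty$.
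\end{proof}

We also need a time integral. Splitting at $s=t/2$ shows that
\begin{equation}\label{convolution}
\int_0^t\frac{(1+s)^{-2\sigma}}{1+t-s}\dd s\lesssim
\begin{cases}(1+t)^{-2\sigma}\log(2+t),&0<\sigma\le\frac12,\\ (1+t)^{-1},&\frac12<\sigma\le1.\end{cases}
\end{equation}
In both cases the right side is $\lesssim(1+t)^{-\sigma}$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:decay}}]
\textit{Existence and decay.} We may assume $f_0\ne0$. The hypotheses ensure that the exponent $\sigma$ in \eqref{main_decay} lies in $(0,1]$. The algebraic term in \eqref{main_decay} involves only $\|f_0\|_{X^{\theta,q}}$, and to obtain this we follow the two levels $j=0$ and $j=\ell$ together. Put
\begin{gather*}
a_j:=\|f_0\|_{H^{\theta,j}},\qquad b:=\|f_0\|_{X^{\theta,q}},\qquad m_j(t):=e^{-c_0t}a_j+(1+t)^{-\sigma}b,\\
\tn f:=\max_{j\in\{0,\ell\}}\ \sup_{t\ge0}\ \frac{\|f(t)\|_{H^{\theta,j}}}{m_j(t)} .
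\end{gather*}
On $\R^2$ we have $\|\phi\|_{L^2}^2\le\|\phi\|_{L^{q'}}\|\phi\|_{L^q}\lesssim\|\phi\|_{H^\ell}\|\phi\|_{L^q}$, so $a_0^2\lesssim a_\ell b$. Therefore
\begin{equation}\label{weights}
m_\ell(t)\le\delta,\qquad m_0(t)^2\lesssim\delta b(1+t)^{-2\sigma},\qquad e^{-c_0(t-s)}m_j(s)\lesssim m_j(t)\quad\text{for }s\le t .
\end{equation}

Let $f_{\rm lin}$ solve \eqref{mild} with datum $f_0$ and $g=0$. Then $\|f_{\rm lin}(t)\|_{L^2_{x_3,v}H^j_{x_\parallel}}\lesssim m_j(t)$. Indeed, this follows from \eqref{L2_error} and \eqref{L2_heat} if $\PP_0f_0\ne0$, and from \eqref{L2_error} alone if $\PP_0f_0=0$, since then $\rho=0$.

For $f_1,f_2$ with $\tn{f_1},\tn{f_2}\le1$, let $\Psi(f_1,f_2)$ solve \eqref{mild} with datum $0$ and $g=\Gamma(f_1,f_2)$. We have $\PP_0g=0$ by Lemma~\ref{lem:classical}(iii). By \eqref{Gamma} and \eqref{weights},
\[
\|\nu^{-1}g(s)\|_{H^{\theta,j}}\lesssim\delta m_j(s),\qquad\|\nu^{-1}g(s)\|_{X^{\theta,1}}\lesssim\delta b(1+s)^{-2\sigma}.
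\]
So \eqref{L2_error}, \eqref{convolution} and \eqref{weights} give $\|\Psi(f_1,f_2)(t)\|_{L^2_{x_3,v}H^j_{x_\parallel}}\lesssim\delta m_j(t)$.

By \eqref{L2Linf} and \eqref{weights}, both $L^2$ bounds also hold in $H^{\theta,j}$. Since $\Psi$ is bilinear, we have shown that
\[
\tn{f_{\rm lin}}\le C_1,\qquad\tn{\Psi(f_1,f_2)}\le C_1\delta\,\tn{f_1}\,\tn{f_2},
\]
where $C_1$ depends only on $\theta,\ell,q$. If $4C_1^2\delta<1$, the map $f\mapsto f_{\rm lin}+\Psi(f,f)$ is a contraction of the ball $\{\tn f\le2C_1\}$ into itself. Its fixed point solves \eqref{nonlinear} and satisfies \eqref{main_decay}.

\medskip
\textit{Uniqueness.} For any solution $f$, the function $\varphi:=\sqrt\mu+f$ satisfies
\[
(\p_t+v\cdot\nabla_x)\varphi=\Gamma(\varphi,\varphi),\qquad\varphi|_{\gamma_-}=P_\gamma\varphi .
\]
Moreover $w\varphi$ is bounded on bounded time intervals, because $\theta<\frac14$ and $H^\ell\subset L^\infty$. For two solutions with the same datum, Lemma~\ref{lem:zero} applies to $h=|\varphi_1-\varphi_2|$ and $\psi=|\varphi_1|+|\varphi_2|$.

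\medskip
\textit{Positivity.} Take $h:=\max\{-\varphi,0\}$ and $\psi:=|\varphi|$. Then $h|_{t=0}=0$ and $h|_{\gamma_-}\le P_\gamma h$. Along characteristics, $(\p_t+v\cdot\nabla_x)h=-\mathbf 1_{\varphi<0}\Gamma(\varphi,\varphi)$ almost everywhere. Where $\varphi(v)<0$ we have
\[
-\varphi(u')\varphi(v')+\varphi(u)\varphi(v)\le h(u')\psi(v')+\psi(u')h(v')+\psi(u)h(v).
\]
So Lemma~\ref{lem:zero} gives $h=0$, that is, $\mu+\sqrt\mu f\ge0$.
\end{proof}

\subsection{Leading order behavior}\label{sec:leading}
The convergence to the heat equation is now a consequence of \eqref{L2_error}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:heat}}]
Let $\e_0:=\|f_0\|_{H^{\theta,\ell}}+\|f_0\|_{X^{\theta,q}}<\delta$ and $g:=\Gamma(f,f)$. By \eqref{Gamma} and \eqref{main_decay},
\[
\|\nu^{-1}g(s)\|_{H^{\theta,0}}+\|\nu^{-1}g(s)\|_{X^{\theta,1}}\lesssim\e_0^2(1+s)^{-2\sigma_{q,0}} .
\]
Since $0<\sigma_{q,0}\le\frac12$, the estimate \eqref{L2_error} with $j=0$ and \eqref{convolution} give
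\[
\|f(t)-\rho(t)\sqrt\mu\|_{L^2_{x,v}}\lesssim\e_0(1+t)^{-\sigma_{q,1}}+\e_0^2(1+t)^{-2\sigma_{q,0}}\log(2+t).
\]
The theorem follows, because $\sigma_{q,1}=\frac1q\ge\frac2q-1=2\sigma_{q,0}$.
\end{proof}

\end{document}
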